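# Cluster Lagrangians from the star quiver: a short proof of the Goncharov–Kontsevich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Kontsevich proved that a $\mathcal Q$-diagram of surfaces in a threefold defines a non-commutative cluster Lagrangian. We give a short proof over any skew field. Near a point of $r$ cooriented hypersurfaces, the relevant sheaves are representations of the star quiver with $r$ arms. At a quadruple point, the cluster equations then say that the product of two $4\times4$ matrices is zero. The table of Hom sheaves that proves the local description also proves the Lagrangian property.

## 1. Previous proofs and what is new

The theorem is [GK, Theorem 1.19]. Its authors deduce it from the case of four planes through the centre of a cube [GK, Theorem 2.1]. We prove both, as Theorems A and B.

**Previous work.** The proof in [GK, §2.2] starts with a sheaf on the punctured cube and asks when it extends over the centre. It computes cohomology over a rotating family of half-balls, obtaining a local system on a punctured sphere of covectors. It then finds the monodromy by composing a zig-zag of quasi-isomorphisms. For the Lagrangian property, [GK, Theorem 3.2] refers to [BD1, BD2]. I know of no other proof of the theorem.

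Several related results are older.

- Over a field of characteristic zero, Nadler [N2] computed microlocal sheaves on a Lagrangian cone over a torus by analysing its singular front in $\mathbb R^4$. The use of pairwise complementary subspaces comes from there.
- For hypersurfaces with normal crossings, Lemma 1 below is a case of Nadler's description of arboreal singularities [N1], [N2, §2].
- Alternating sheaves on surfaces are described in [STWZ, GKo].
- General Calabi–Yau theorems for microlocal sheaves are proved in [ST] by arborealization and in [KL] by contact isotopies. Section 7 follows the strategy of [ST] but uses neither theorem.

**What is new.** The star-quiver description needs no transversality, so it applies at the quadruple point itself. This removes the extension problem, the monodromy computation and any resolution of the singularity. Two short lemmas, Lemmas 1 and 2, replace them. The local duality behind the Lagrangian property reduces to the non-vanishing of a scalar (Lemma 3).

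We quote two textbook facts on microsupport, the isotopy invariance of sheaf categories, and the formal passage from a local duality to a global Lagrangian structure. Each is stated where it is used. No result of [GK] or [GKo] is used.

## 2. Statement

Let $R$ be a skew field with centre $\Bbbk$. Functors are derived, and signs of covectors follow [KS]. We never invert anything except given isomorphisms. So the descriptions below also hold in families, reading "perfect" for "finite-dimensional".

### Sheaves

A *front* in a manifold $X$ is a finite collection of smooth cooriented hypersurfaces $H_i$ whose positive conormal rays are disjoint. Locally $H_i=\{h_i=0\}$ with $dh_i$ positive. The *microstalk* along $H_i$ of a complex $F$ of sheaves of $R$-modules is
$$L_i(F)=(R\Gamma_{h_i\ge0}F)|_{H_i}[1].$$

Let $\mathcal C(X)$ be the dg category of bounded complexes with finite-dimensional stalks and microstalks, microsupported in the union of the zero section and the positive conormals. Near $\partial X$ we work on a slightly larger manifold. An object is *admissible* if its cohomology lies in degrees $0,1$ and each $L_i(F)$ is a rank one local system in degree $0$.

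### Diagrams

Let $M$ be a compact oriented threefold. A *$\mathcal Q$-diagram* is a front $\mathcal Q=\{S_i\}$ whose only intersections are transverse double curves and isolated quadruple points. At a quadruple point the four conormals satisfy a unique linear relation, and its coefficients are positive. We assume that $\mathcal Q$ meets $\partial M$ transversally in an alternating diagram. Put $S=\bigsqcup S_i$.

The components of $M\setminus\bigcup S_i$ are *domains*, and their two-dimensional faces are *walls*. As in [GK], each domain is of type $\bullet$, mixed or $\circ$. Crossing a wall positively leads from $\bullet$ to mixed, or from mixed to $\circ$. We regard this colouring as part of the diagram.

At a quadruple point, $h_1,h_2,h_3$ are coordinates, and Hadamard's lemma gives $h_0=-\sum g_ih_i$ with $g_i>0$. After rescaling, $h_0+h_1+h_2+h_3=0$. The nearby sectors are therefore indexed by the non-empty proper subsets $I=\{i:h_i>0\}$ of $\{0,1,2,3\}$. They are $\bullet$, mixed and $\circ$ for $|I|=1,2,3$ respectively.

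Let $\mathcal X_{\mathbb L}$ be the stack of admissible sheaves on $M$. Let $\mathcal X_{\partial\mathbb L}$ be the stack of admissible sheaves on $\partial M$, together with a rank one local system on $S$ extending the microstalks on $\partial S$. Restriction and microstalks give
$$\mathrm{Res}:\mathcal X_{\mathbb L}\to\mathcal X_{\partial\mathbb L}.$$

An admissible sheaf on $M$ or $\partial M$ is *alternating* if its stalk is $R$ on $\bullet$-domains, $0$ on mixed domains and $R[-1]$ on $\circ$-domains. For a domain that has a wall, the first and last conditions follow from the middle one. Alternating sheaves on $M$ form the substack $\mathcal X^\circ_{\mathcal Q}$.

An *admissible deformation* moves the surfaces through fronts that are transverse to $\partial M$ and cut fronts on it.

### The spectral threefold

Truncate the union of the zero section and the positive conormals. The result is $M$ with *fins* $S\times[0,1]$ attached along $S\times\{0\}$:
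$$\mathbb L=M\cup(S\times[0,1]),\qquad \partial\mathbb L=\partial M\cup(\partial S\times[0,1])\cup(S\times\{1\}).$$

Remove from $\mathbb L$ the mixed domains and the quadruple points, and call the result $N$. Along a wall, one coloured domain meets one fin. Around a double curve of $S_i\cap S_j$, four wedges are glued in the cyclic order $\bullet$, fin $i$, $\circ$, fin $j$. So $N$ is a threefold. Orient it as $M$ on $\bullet$-domains and oppositely on $\circ$-domains; the two rules induce the same orientation on each fin. Its boundary $\Upsilon_{\mathcal Q}=N\cap\partial\mathbb L$ is the closed surface of [GK]: the spectral surface glued to $S$.

A *twisted line bundle* on $N$ or $\Upsilon_{\mathcal Q}$ is a flat $R$-line bundle off the double locus, with monodromy $-1$ around that locus. Explicitly, it consists of:

- rank one local systems $K$ on the $\bullet$-domains, $L_i$ on $S_i$, and $C$ on the $\circ$-domains;
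- an isomorphism $a_i:K\to L_i$ or $b_i:L_i\to C$ along each wall in $S_i$.

These are subject to
$$b_ia_i+b_ja_j=0\quad\text{along each double curve of }S_i\cap S_j.\tag{1}$$

Write $\mathrm{Loc}_1(\Upsilon_{\mathcal Q})$ for the stack of twisted line bundles on $\Upsilon_{\mathcal Q}$. The double arcs of $\mathcal Q$ pair off the double points on each component of $\Upsilon_{\mathcal Q}$. So there is a twisted bundle with monodromy in $\{\pm1\}$. Tensoring with it identifies this stack with the usual non-commutative torus of flat line bundles.

At a quadruple point, write $K_i$ for the line of the sector $\{i\}$, and $C_l$ for the line of the sector complementary to $\{l\}$. The walls give isomorphisms $a_{ji}:K_i\to L_j$ for $j\ne i$ and $b_{lj}:L_j\to C_l$ for $j\neq l$. They form two $4\times4$ matrices with zero diagonal:
$$\bigoplus K_i\xrightarrow{\ A\ }\bigoplus L_j\xrightarrow{\ B\ }\bigoplus C_l.$$
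Relation (1) on the twelve double rays says exactly that $BA$ is diagonal:
$$b_{lj}a_{ji}+b_{lk}a_{ki}=0\qquad\text{for }\{i,j,k,l\}=\{0,1,2,3\}.\tag{2}$$

### The theorems

We use the framework of Brav and Dyckerhoff, to which [GK] refers. A *non-commutative Lagrangian* is the map of moduli of objects induced by a functor with a relative smooth Calabi–Yau structure of dimension 3 [BD1], or the restriction of such a map to open substacks. In characteristic zero it gives a Lagrangian morphism to a $0$-shifted symplectic derived stack [BD2, Theorem 5.5].

**Theorem A.**

(a) *The map $\mathrm{Res}$ is a non-commutative Lagrangian. Up to equivalence, this map and the symplectic structure on its target depend only on the admissible deformation class $[\mathcal Q]$.*

(b) *Each $\mathcal Q$-diagram in this class with alternating boundary gives open substacks $\mathcal X^\circ_{\mathcal Q}\subset\mathcal X_{\mathbb L}$ and $\mathrm{Loc}_1(\Upsilon_{\mathcal Q})\subset\mathcal X_{\partial\mathbb L}$. The symplectic structure on the latter is the intersection pairing. The map $\mathrm{Res}$ restricts to a Lagrangian $\mathcal X^\circ_{\mathcal Q}\to\mathrm{Loc}_1(\Upsilon_{\mathcal Q})$, called a cluster.*

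(c) *The objects of $\mathcal X^\circ_{\mathcal Q}$ are the twisted line bundles on $N$ that satisfy one equation at each quadruple point:*
$$b_{01}a_{10}+b_{02}a_{20}+b_{03}a_{30}=0.\tag{3}$$
*This is an equivalence of groupoids, under which $\mathrm{Res}$ is restriction to $\partial N$.*

(d) *If $R$ is commutative, the $K_2$-class of the intersection pairing vanishes on each cluster in $K_2(R)[\frac12]$.*

**Theorem B.** *Consider the four planes through the centre of a cube perpendicular to its diagonals. Restriction to the boundary embeds the ordinary category of alternating sheaves fully faithfully into flat line bundles on the edge graph $\Gamma$ of the cube. With the edge signs fixed in §5, the image is defined by the equations*
$$-X_1X_2X_3=1,\qquad X_1X_2X_3+X_2X_3+X_3=0$$
*on the three face monodromies at each $\bullet$-vertex. Given the monomial equations, the four three-term equations are conjugate.*

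**Remark on the formulation.** The images of the two Lagrangians are denoted $\mathcal L_{[\mathcal Q]}\supset\mathcal L^\circ_{\mathcal Q}$ in [GK]. As usual in derived geometry, "Lagrangian" refers to the morphism and "open" to its source. Openness of set-theoretic images can fail. For a Heegaard torus in $S^3$, the two colourings give the crossing curves $\{\mu=1\}$ and $\{\lambda=1\}$ in $(\mathbb C^\times)^2$.

Nor need the clusters exhaust $\mathcal X_{\mathbb L}$. For commutative $R$, alternating sheaves have commutative endomorphism rings. The admissible sheaf (4) below on the cube, with $V=R^2$ and all $p_i=0$, does not.

## 3. The star lemma

We use two facts from [KS]. They concern only the underlying sheaves of $\Bbbk$-vector spaces.

**(F1)** A complex is locally constant if and only if its microsupport lies in the zero section [KS, Proposition 5.4.5]. Away from the zero section, $R_{h\ge0}$ has microsupport the positive conormal of $\{h=0\}$ [KS, §5.3].

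**(F2)** Suppose that near $p=(x,dh)$ the microsupport of $F$ lies in the conormal bundle of $H=\{h=0\}$. Then $(R\Gamma_{h\ge0}F)|_H$ is locally constant near $x$, and it vanishes there if and only if $p\notin SS(F)$. Indeed, microlocally near $p$ the complex $F$ is isomorphic to a constant complex on $H$ [KS, Proposition 6.6.1].

**Lemma 1.** *Let $H_1,\dots,H_r$ be the hypersurfaces of a front that pass through $x$. The functor*
$$(V,\ p_i:V\to L_i)\ \longmapsto\ F=\mathrm{fib}\Big(V_X\to\bigoplus_i(L_i)_{h_i\ge0}\Big)\tag{4}$$
*is an equivalence from the bounded derived category of finite-dimensional representations of the star quiver to the category $\mathcal C_x$ of germs at $x$. The microstalks of $F$ are the $L_i$.*

*Proof.* Put $c=R_X$ and $e_i=R_{h_i\ge0}$. Then $\mathcal Hom(c,G)=G$ and $\mathcal Hom(e_i,G)=R\Gamma_{h_i\ge0}G$. If $G$ is $c$, or $e_j$ with $j\ne i$, the latter vanishes on $H_i$ by (F2). Hence
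$$\begin{gathered}
\mathcal Hom(c,c)=R_X,\qquad \mathcal Hom(c,e_i)=\mathcal Hom(e_i,e_i)=R_{h_i\ge0},\\
\mathcal Hom(e_i,c)=R_{h_i>0},\qquad \mathcal Hom(e_i,e_j)=R_{h_i>0,\ h_j\ge0}\quad(i\neq j).
\end{gathered}\tag{5}$$
At $x$, the sheaves in the first row have stalk $R$, and those in the second row have stalk $0$. This gives the claim about microstalks.

The functor sends the simple representations to $c$ and the $e_i[-1]$. It sends the extension class of the $i$-th arrow to the restriction map $c\to e_i$. So by (5) it is an isomorphism on derived Homs between simples, and it is fully faithful.

Now let $F\in\mathcal C_x$. The complex $P_i=\mathcal Hom(e_i,F)_x$ is finite-dimensional, so the evaluation map $\bigoplus(P_i)_{h_i\ge0}\to F$ is defined near $x$. By (5) it is an isomorphism on all microstalks at $x$. By (F2) and (F1), its cone is constant near $x$. Thus $F$ is an extension of objects in the image, and so lies in the image. ∎

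The stalk of (4) on the sector $I=\{i:h_i>0\}$ is
$$F_I=\mathrm{fib}\Big(V\to\bigoplus_{i\in I}L_i\Big).$$
Restricting (4) to a submanifold on which the $H_i$ still cut a front gives the same formula with the same data. In particular, such a restriction commutes with microstalks.

## 4. The equations

Let $F$ be alternating. Put $K=H^0F$ on $\bullet$-domains, $C=H^1F$ on $\circ$-domains, and $L_i=L_i(F)$. Along a wall in $S_j$, the definition of the microstalk gives a triangle
$$L_j[-1]\to F_+\to F_-,$$
where $F_\pm$ are the stalks on the two sides. One of these stalks is zero. So the long exact sequence gives an isomorphism $a_j:K\to L_j$ or $b_j:L_j\to C$.

In the model (4) this triangle is $L_j[-1]\to F_{I\cup\{j\}}\to F_I$. Hence $a_j$ is induced by $p_j$, and $b_j$ is induced by the inclusion of the summand $L_j$.

**Claim.** *The assignment $F\mapsto(K,L,C,a,b)$ is an equivalence from alternating sheaves to twisted line bundles on $N$ with $BA=0$ at every quadruple point.*

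The local models below are representations placed in a single degree, so they have no negative Exts. Both sides are therefore stacks of ordinary categories on $M$. It suffices to compare germs at a point lying on $r$ surfaces.

For $r=0$ there is nothing to prove. For $r=1$, either $V\cong L$ or $V=0$, and both sides are the category of lines.

For $r=2$, vanishing on the mixed sectors says that $p_i$ and $p_j$ are isomorphisms. Then $K=V$ and $C=\mathrm{coker}(V\to L_i\oplus L_j)$, which gives (1). Conversely, (1) makes $0\to K\to L_i\oplus L_j\to C\to0$ exact. So the data come from the representation $V=K$, $p=a$.

For $r=4$, vanishing on the mixed sectors says that
$$V\to L_i\oplus L_j\ \text{ is an isomorphism for all }i\ne j.\tag{6}$$
Then $K_i=\ker p_i$ and $C_l=\mathrm{coker}(V\to\bigoplus_{j\ne l}L_j)$.

**Lemma 2.** *This construction is an equivalence from representations satisfying (6) to data $(K,L,C,A,B)$ with $BA=0$. Its inverse is $V=\ker B$.*

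*Proof.* Given a representation, regard $V$ as a subspace of $\bigoplus L_j$. The map $A$ lands in $V$, and $B$ kills $V$. So $BA=0$.

Conversely, let $BA=0$ and $\{i,j,k,l\}=\{0,1,2,3\}$. The blocks
$$A:K_i\oplus K_j\to L_i\oplus L_j,\qquad B:L_k\oplus L_l\to C_k\oplus C_l$$
are antidiagonal with invertible entries, hence invertible. The first shows that $\ker B\to L_i\oplus L_j$ is surjective, and the second that it is injective. So $V=\ker B$ satisfies (6).

The maps $A$ and $B$ induce $K_i\to\ker p_i$ and $\mathrm{coker}(V\to\bigoplus_{j\ne l}L_j)\to C_l$. These are isomorphisms, because they commute with the isomorphisms to or from $L_j$. So we recover the data.

Finally, if the data came from a representation $V$, then $V\subset\ker B$. Both spaces satisfy (6), so they are equal. All these constructions are functorial. ∎

This proves the Claim. The cases $r\le2$, applied to $\partial M$, identify the alternating part of $\mathcal X_{\partial\mathbb L}$ with $\mathrm{Loc}_1(\Upsilon_{\mathcal Q})$. They also identify $\mathrm{Res}$ with restriction of twisted bundles.

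By (2), the condition $BA=0$ consists of four diagonal equations, one of which is (3). We show next that they are equivalent, which completes the proof of A(c).

## 5. Face monodromies: Theorems B and A(d)

In the cube, all domains, walls and surfaces are contractible. So a twisted bundle on $N$, or on $\Upsilon$, is just a collection $(K,L,C,A,B)$ satisfying (2). By the Claim, restriction to the boundary is fully faithful with image $BA=0$. It remains to change notation.

**Bundles on the graph.** The graph $\Gamma$ has an edge from $K_i$ to $C_l$ whenever $i\ne l$. Define the transport along it by
$$t_{li}=\mathrm{sgn}(i,j,k,l)\,b_{lj}a_{ji}.$$
By (2), both choices of $j$ give the same map. This definition is invariant under even permutations of the indices.

Conversely, suppose $t$ is given. Then $L_j$ must be the line of flat sections, for the transports $\mathrm{sgn}(i,j,k,l)\,t_{li}$, on the zig-zag hexagon through the $K_i$ and $C_l$ with $i,l\ne j$. Three of these six signs are negative. So twisted bundles are the same as flat line bundles on $\Gamma$ with monodromy $-1$ along each of the four hexagons.

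**The equation.** The face monodromies at $K_0$ are
$$z_1=t_{20}^{-1}t_{21}t_{31}^{-1}t_{30},\qquad z_2=t_{30}^{-1}t_{32}t_{12}^{-1}t_{10},\qquad z_3=t_{10}^{-1}t_{13}t_{23}^{-1}t_{20}.$$
Their product is conjugate to the monodromy of the hexagon with $j=0$. So the hexagon condition is $z_1z_2z_3=-1$.

Let $w_j=b_{0j}a_{j0}$ be the three terms of (3). Using the definition of $t$ and then $b_{02}a_{21}+b_{03}a_{31}=0$, we get
$$z_1=a_{30}^{-1}a_{31}a_{21}^{-1}a_{20}=-w_3^{-1}w_2.\tag{7}$$
Cyclically, $z_2=-w_1^{-1}w_3$ and $z_3=-w_2^{-1}w_1$. Hence $z_3z_2z_1=-1$ as well, so $z_2z_3=-z_1^{-1}=z_3z_2$. Therefore
$$z_1z_2z_3-z_2z_3+z_3=-1-z_3z_2+z_3=-w_2^{-1}(w_1+w_2+w_3).\tag{8}$$
Thus (3) is equivalent to the vanishing of the left side of (8).

**Conjugacy.** Apply the permutation $(01)(23)$ to all indices to get the monodromies $z_p'$ at $K_1$. Put $g=a_{21}^{-1}a_{20}$. The first formula in (7) gives $z_1=g^{-1}z_1'g$. The definition of $t$ and the relation $b_{30}a_{01}+b_{32}a_{21}=0$ give
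$$z_2=a_{20}^{-1}b_{32}^{-1}b_{30}b_{10}^{-1}b_{12}a_{20}=-g^{-1}(b_{10}a_{01})^{-1}(b_{12}a_{21})\,g=g^{-1}z_2'g.$$
Both triples have product $-1$, so $z_3=g^{-1}z_3'g$ too. By symmetry, the other two double transpositions give conjugate triples at $K_2$ and $K_3$. By (8), the four diagonal entries of $BA$ vanish together. This completes A(c).

**Signs.** Finally, reverse the signs of $t_{30}$ and $t_{03}$. At every $\bullet$-vertex, the face monodromies become $(X_1,X_2,X_3)=(-z_1,-z_2,z_3)$. The hexagon condition and (8) then become the equations of Theorem B, exactly as printed in [GK]. (The $A_4$-invariant normalization is the one in (8).) This proves Theorem B. ∎

**Proof of A(d).** We follow the homological argument of [GK, §1.3]. Let $R$ be commutative and put $G=R^\times/\{\pm1\}$. A twisted bundle is a flat $G$-bundle on $N$, so it defines a map
$$H_2(N)\to H_2(G)=\Lambda^2G\to K_2(R)[\tfrac12].$$
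The $K_2$-class of the intersection pairing is the image of $[\Upsilon_{\mathcal Q}]$.

In $N$, this cycle is homologous to the sum of the suitably oriented links of the quadruple points. Each link is homotopy equivalent to $\Gamma$ with discs attached along the hexagons. Its holonomy in $G$ is therefore generated by the face monodromies, and hence by $z_2$ and $z_3$. By (8), $z_3=(1-z_2)^{-1}$. So each link contributes zero, by the Steinberg relation $\{z_2,1-z_2\}=0$. ∎

## 6. Openness and deformations

For a family of perfect complexes, each of the following is an open condition: being zero, being a line in a given degree, and having amplitude in $[0,1]$. Admissibility and alternation impose finitely many such conditions on stalks and microstalks. This gives the openness statements in A(b).

An admissible deformation parametrized by an interval $J$ sweeps out a front in $M\times J$. We may take it to be a product near $\partial M$, by pulling back along a map $M\to M$ that collapses a thin collar.

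We use [GKS, Theorem 3.7 and Proposition 3.12]. For a Legendrian isotopy in the cosphere bundle of a closed manifold $X$, consider sheaves on $X\times J$ microsupported on the zero section and the swept Legendrian. Restriction to a slice $X\times\{t\}$ is an equivalence onto the corresponding category there. The inverse is given by a kernel over $\Bbbk$, so the statement holds for $R$-modules.

This applies to $\partial M$ and to the double of $M$. The restriction functor for $M$ is a retract of the one for the double, via the folding map. So it is also an equivalence.

Microstalks are locally constant along $S\times J$, by (F2). When they are finite-dimensional, the proof of Lemma 1 gives the form (4). That form shows that finiteness of stalks is a locally constant condition. If the microstalks lie in degree $0$, it also shows that $H^jF$ is locally constant for $j\ne0,1$. So the equivalences preserve admissibility.

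Being restrictions to slices, they commute with $\mathrm{Res}$. Thus $\mathrm{Res}$ depends only on $[\mathcal Q]$, and all the clusters are open parts of this one map.

## 7. The Lagrangian property

In this section the coefficients are $\Bbbk$. By Lemma 1, objects over $R$ are glued from $R$-linear representations of the same quivers along the same functors. They are the $R$-points of a single moduli problem, so one Calabi–Yau structure serves for every $R$.

We use the following formal principle, a categorical form of Verdier duality.

**Local-to-global principle** [ST, §§1.1–1.3]. *Let $W$ be a finitely stratified space that is compact apart from a stratified collar $\partial W\times(0,1)$. Let $\mathcal C$ be a constructible sheaf of dg categories on $W$ with smooth and proper stalks. Suppose given a circle-invariant trace $\mathcal{HH}(\mathcal C)\to\omega_W[-n]$ on sheafified Hochschild homology. Suppose that composition and trace induce isomorphisms*
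$$\mathcal Hom(F,G)\to\mathbb D\,\mathcal Hom(G,F)[-n]\tag{9}$$
*for all local objects $F,G$. Then $\mathcal C(W)\to\mathcal C(\partial W)$ is induced, on finite-dimensional modules, by a functor with a relative smooth Calabi–Yau structure of dimension $n$. That functor is the corestriction of the dual cosheaf.*

We construct the trace and prove (9) directly.

A *finned $n$-manifold* is a space $W=X\cup Y$ of the following kind. The $n$-manifold $X$ carries a locally linear front whose hypersurfaces are pairwise transverse. The $n$-manifold $Y$ is attached along a boundary face identified with $\bigsqcup H_i$. Locally, write $Y_i$ for the fin attached along $H_i$. We orient $X$ and $Y$ so that each local topological manifold $Z_i=\{h_i\ge0\}\cup Y_i$ is oriented. Both $\mathbb L$ and $\partial\mathbb L\cong\partial M\cup S$ are examples.

Extend $\mathcal C$ to $W$ as follows. An object is a sheaf in $\mathcal C(X)$ together with a locally constant, finite-dimensional complex on $Y$ extending its microstalks. By Lemma 1 this sheaf of categories is constructible. Its stalks are categories of representations of star quivers, which are smooth and proper.

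**Lemma 3.** *On the interior of a finned $n$-manifold there is a circle-invariant trace for which (9) is an isomorphism.*

*Proof.* Points of $Y$ away from $X$ are like points of $X$ with $r=0$. So we work near a point of $X$ lying on $r$ hypersurfaces.

There $W$ is the union of a closed copy of $\mathbb R^n$ and $r$ open $n$-cells. Its Borel–Moore homology therefore lies in degree $n$, with basis $[X],[Z_1],\dots,[Z_r]$. So $\omega_W[-n]$ is the sheaf of $n$-cycles.

The Hochschild homology of an acyclic quiver lies in degree $0$, with basis the classes of the simple representations. So $\mathcal{HH}(\mathcal C)$ has local basis $[c],[e_1],\dots,[e_r]$.

Send $[F]$ to its characteristic cycle: the chain with multiplicity $\chi(F_y)$ at a generic point $y\in X$, and multiplicity $-\chi(L_i)$ on $Y_i$. This commutes with restriction, and it sends $[c]$ to $[X]$ and $[e_i]$ to $[Z_i]$. It is therefore an isomorphism $\mathcal{HH}(\mathcal C)\to\omega_W[-n]$. Both sheaves lie in degree $0$, so circle invariance is automatic.

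By Lemma 1, it suffices to check (9) for $F,G\in\{c,e_1,\dots,e_r\}$. Their Hom sheaves on $W$ are those in (5), except that $\mathcal Hom(e_i,e_i)$ extends over the fin and becomes $\Bbbk_{Z_i}$. The functor $\mathbb D[-n]$ preserves $\Bbbk_X$ and $\Bbbk_{Z_i}$. In the remaining entries of (5) it exchanges $\ge$ with $>$.

In every case, then, both sides of (9) are isomorphic to the same sheaf $\Bbbk_E$, where $E$ is connected and contains a generic point of $X$. So (9) is multiplication by a scalar. At that generic point the pairing is the multiplication $\Bbbk\otimes\Bbbk\to\Bbbk$. Hence the scalar is non-zero. ∎

**End of the proof of Theorem A.** Apply Lemma 3 and the principle to the interior of $\mathbb L$, whose end is a collar on $\partial\mathbb L$. Restriction to the end is $\mathrm{Res}$. So $\mathrm{Res}$ is a non-commutative Lagrangian, and by §6 so is every cluster.

Concretely, (9) turns the long exact sequence of the pair $(\mathbb L,\partial\mathbb L)$ into
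$$\mathrm{Ext}^1(F,F)\to\mathrm{Ext}^1(\mathrm{Res}\,F,\mathrm{Res}\,F)\to\mathrm{Ext}^1(F,F)^*.$$
Exactness says that the image of the tangent map is its own orthogonal.

Next we compare the symplectic structures along a deformation. Choose the deformation generic, so that the surfaces swept out in $\partial M\times J$ have normal crossings. Then $(\partial M\times J)\cup(S\times J)$ is a finned cobordism between the two spaces $\partial\mathbb L$. Its relative Calabi–Yau class identifies the classes of its two ends under the equivalence of §6. This completes A(a).

Finally, consider alternating objects on $\partial\mathbb L$. Their local models in §4, with $r\le2$, are projective representations up to shift. So they have no higher local Exts, and their Hom sheaves are the Hom local systems of the corresponding bundles on $\Upsilon_{\mathcal Q}$. The characteristic cycle of such an object is $[\Upsilon_{\mathcal Q}]$. The symplectic pairing is therefore
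$$(\alpha,\beta)\mapsto\int_{\Upsilon_{\mathcal Q}}\mathrm{tr}(\alpha\cup\beta),$$
which is the intersection pairing. This completes A(b), and the proof of Theorem A. ∎
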